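\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}

\begin{document}

\begin{center}
{\LARGE{\bf Maximally Isochronous Elliptic Pendulums\\[4pt] of Every Order}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4in}

\noindent{\bf Abstract:}

Khare and Saxena found that the elliptic pendulum
$\theta_{tt}=-\sn(\theta,m)/\dn(\theta,m)$ is isochronous in the first
anharmonic approximation at $m=1/2$, and asked whether higher orders can be
reached. We show that every order $N$ can be reached, and that the least
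possible degree of the elliptic force is exactly $N+1$. We construct an
explicit hierarchy of pendulums which starts with theirs. Its $k$-th member
joins the plane pendulum ($m=0$) to the hyperbolic pendulum ($m=1$), and at
$m=1/2$ it reaches the order $2k-1$ with the optimal degree $2k$. Its time
period there tends to $2\pi$ exponentially in $k$ at every amplitude below the
separatrix. We then classify all the optimal forces. Up to a change of scale
there are exactly $\lfloor n/2\rfloor+\lceil (n-1)(n-2)/6\rceil$ elliptic
functions of degree $n$ with $f(\theta)=\theta+O(\theta^{2n+1})$. They give
$n-1$ real nonsingular pendulums for even $n$ and $(n-1)/2$ for odd $n$, each
with a strictly increasing time period. The Khare--Saxena pendulum at $m=1/2$
is the only one with $n=2$.

\section{Introduction}

The time period of the plane pendulum depends on the amplitude as soon as the
first anharmonic term is kept. Exactly isochronous systems are rare among
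those given by simple formulas. For example, Chalykh and Veselov \cite{cv}
showed that the only rational isochronous potentials are the harmonic and the
isotonic ones. A periodic force cannot be exactly isochronous, since its time
period diverges at the separatrix. One may still ask how close to isochrony
such a force can come.

Elliptic functions form a natural class for this question. Bender, Hook and
Kooner \cite{bhk} studied the potential $-\cn(\theta,m)$, whose force
$\theta-(1+4m)\theta^3/6+\cdots$ has a cubic term for all $0\le m\le1$.
Recently Khare and Saxena \cite{ks} proposed the force
\be\label{sd}
\sd(\theta,m)=\frac{\sn(\theta,m)}{\dn(\theta,m)}
=\theta-\frac{1-2m}{6}\,\theta^3+\frac{1-16m+16m^2}{120}\,\theta^5+\cdots,
\ee
which equals $\sin\theta$ at $m=0$ and $\sinh\theta$ at $m=1$. They observed
that the cubic term drops out at $m=1/2$. Their last open problem asks for an
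elliptic pendulum which, for some $m$, is isochronous in the second or a
higher anharmonic approximation. We know of no earlier answer.

Here we solve this problem to all orders and in a sharp form. We prove that a
force of degree $n$ can be isochronous at most up to the $(n-1)$-th anharmonic
approximation, that this is attained for every $n\ge2$, and we determine all
the forces which attain it.

Several of our tools come from other subjects. The optimal forces are tied to
Lam\'e functions, which Eremenko, Gabrielov, Mondello and Panov \cite{egmp}
have described by flat tori glued from two singular triangles. We use their
point of view, together with the core of a flat surface introduced by Haiden,
Katzarkov and Kontsevich \cite{hkk} and studied by Tahar \cite{tah}. Our
gluing of slit planes is a torus version of the blowing up of an arc by Pilgrim
and Tan Lei \cite{pt}, on which the classification of critically fixed rational
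maps is based \cite{cor,hlu}. Our existence proof follows the idea of
Thurston's pullback map \cite{dh}. What is needed beyond \cite{egmp} is to find
those Lam\'e functions for which the resulting force is doubly periodic, and
then those for which it is real and nonsingular.

The paper is arranged as follows. In Sec.~2 we derive the bound and state the
main result. In Sec.~3 we give the explicit hierarchy. In Sec.~4 we classify
the optimal forces, and in Sec.~5 we pick out the real pendulums and study
their time period. Sec.~6 contains a summary and some open problems.
Appendix A proves an estimate needed in Sec.~4. In Appendix B we find the
behavior of the exact time period of the force (\ref{sd}) for all $0<m<1$.
Appendix C states the known results that we use.

\section{Connection Between the Order of Isochrony, the Degree of the Force
and the Lam\'e Equation}

We measure time in units of $\sqrt{l/g}$ and consider
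\be\label{eom}
\theta_{tt}=-f(\theta)\,,\qquad f(0)=0\,,\quad f'(0)=1\,,
\ee
where $f$ is an elliptic function with period lattice $\Lambda$. Its
{\em degree} $n\ge2$ is the number of its poles in a period cell, counted with
multiplicity. We call $f$ an {\em elliptic pendulum} if it is odd, and is real
and finite on the real axis. It then has a least positive period $L$, and
$f(L/2)=0$. The change of scale
\be\label{scale}
f(\theta)\to\lambda f(\theta/\lambda)\,,\qquad\lambda\ne0\,,
\ee
preserves the form of Eq.~(\ref{eom}) and the degree.

Define $h$, $\nu$ and $c$ by
\be\label{h}
h(\theta)=\theta-f(\theta)=c\,\theta^{\nu}+\cdots,\qquad c\ne0\,.
\ee
For an elliptic pendulum $\nu$ is odd. By energy conservation, the time period
at amplitude $A$ is
\be\label{T}
T(A)=4\int_0^1\left[\,2\int_x^1\frac{f(Ay)}{A}\,dy\right]^{-1/2}dx\,,
\ee
and expanding in $A$ gives
\be\label{Texp}
T(A)=2\pi\left[1+\frac{c}{2^{\nu}}\binom{\nu}{(\nu-1)/2}A^{\nu-1}
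+O(A^{\nu+1})\right].
\ee
As in \cite{ks}, the $N$-th anharmonic approximation keeps the terms of $f$ up
to $\theta^{2N+1}$. If $\nu\ge2N+3$, it is the harmonic oscillator. Otherwise
Eq.~(\ref{Texp}) applies to it as well. Thus it is isochronous if and only if
$\nu\ge2N+3$, that is, if and only if the exact time period is
$2\pi+O(A^{2N+2})$.

\subsection{An Upper Bound}

Suppose that $f$ has $n'$ distinct poles in a cell. Then $h'=1-f'$ has
$n+n'\le2n$ poles, and hence as many zeros. It has a zero of order $\nu-1$ at
the origin, so that
\be\label{bound}
\nu\le2n+1\,.
\ee
We call $f$ {\em extremal} if $\nu=2n+1$. Here $f$ is not assumed to be real or
odd. Our main result, proved in Secs.~4 and 5, is the following.

\head{Theorem}

{\em Let $n\ge2$.
\begin{enumerate}
\item[(a)] Up to the scaling (\ref{scale}) with complex $\lambda$, the number
of extremal functions of degree $n$ is
\be\label{count}
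\left\lfloor\frac n2\right\rfloor+\left\lceil\frac{(n-1)(n-2)}{6}\right\rceil .
\ee
\item[(b)] Up to scaling with real $\lambda$, the number of extremal elliptic
pendulums of degree $n$ is $n-1$ for even $n$ and $(n-1)/2$ for odd $n$.
\item[(c)] For each of these pendulums, $f$ is positive and strictly concave on
$(0,L/2)$, and $T(A)$ increases strictly from $2\pi$ to $\infty$ on this
interval.
\end{enumerate}
In particular, for every $N\ge1$, the least degree of an elliptic pendulum
which is isochronous in the $N$-th anharmonic approximation is $N+1$.}

\subsection{First Properties of the Extremal Functions}

Let $f$ be extremal. Equality in Eq.~(\ref{bound}) forces the $n$ poles of $f$
to be simple, and $h'$ to vanish only on $\Lambda$, where it has zeros of order
$2n$. Moreover
\be\label{equiv}
h(\theta+\omega)=h(\theta)+\omega\,,\qquad h(\omega)=\omega
\qquad(\omega\in\Lambda)\,.
\ee
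Put $E=(h')^{-1/2}$, so that $E''/E$ is elliptic. Since $h'$ has no residues,
near a pole $\theta_0$ of $f$ the function $E$ is proportional to
$(\theta-\theta_0)+O((\theta-\theta_0)^3)$, and $E''/E$ is regular there. The
only pole of $E''/E$ in a cell is therefore at the origin, where $E$ behaves
like $\theta^{-n}$. Hence $E$ solves the Lam\'e equation
\be\label{lame}
E''=[\,n(n+1)\wp(\theta)+B\,]E
\ee
with a constant $B$, in agreement with the correspondence in \cite{egmp}.

It follows that $f$ is odd. Indeed, the Schwarzian derivative of $h$ is the
even function $-2E''/E$. Thus $-h(-\theta)=M(h(\theta))$ for a M\"obius map
$M$. By Eq.~(\ref{equiv}), $M$ commutes with the translations by $\Lambda$ and
fixes $0$, so it is the identity.

\section{An Explicit Hierarchy Joining the Plane and the Hyperbolic Pendulum}

Let $K=K(m)$ and $K'=K(1-m)$ be the complete elliptic integrals, and put
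\be\label{u}
u(\theta,m)=m(1-m)\,\frac{[1-\cn(\theta,m)]^2}{\dn^2(\theta,m)}\,,\qquad
\alpha_j=\frac{2j(2j-1)}{(4j-3)(4j+1)}\,.
\ee
Thus $\alpha_1=2/5$, $\alpha_2=4/15$ and $\alpha_3=10/39$. For $k\ge1$ we define
the force
\be\label{Fk}
F_k(\theta,m)=\sd(\theta,m)\,R_k(u)\,,\qquad
R_k(u)=\cfrac{1}{1-\cfrac{\alpha_1u}{1-\cfrac{\alpha_2u}
{\ddots\;1-\alpha_{k-1}u}}}\,,
\ee
with $R_1=1$, so that $F_1$ is the force (\ref{sd}). Since $u\equiv0$ for $m=0$
and for $m=1$,
\be
F_k(\theta,0)=\sin\theta\,,\qquad F_k(\theta,1)=\sinh\theta\,.
\ee
We now show that $F_k$ is an elliptic pendulum of degree at most $2k$ for
$0<m<1$, and that it is extremal of degree $2k$ at $m=1/2$.

\subsection{Properties for Arbitrary $m$}

Write $R_k=P_k/Q_k$. Both sequences obey $X_{k+1}=X_k-\alpha_kuX_{k-1}$, with
$P_0=0$ and $P_1=Q_0=Q_1=1$. For real $\theta$ we have $0\le u\le1$, because
\be
1-u=\frac{(1-m+m\cn)^2}{\dn^2}\,.
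\ee
The ratios $\rho_k=Q_{k+1}/Q_k$ satisfy $\rho_0=1$ and
$\rho_k=1-\alpha_ku/\rho_{k-1}$. By induction,
\be\label{rho}
\rho_k\ge1-\frac{2k}{4k+1}=\frac{2k+1}{4k+1}\qquad(0\le u\le1)\,.
\ee
Hence $Q_k>0$, and the odd function $F_k$ has no real poles. The recurrence
also gives
\be\label{D}
D_k\equiv R_{k+1}-R_k=\frac{\alpha_1\cdots\alpha_k\,u^k}{Q_kQ_{k+1}}\,,
\qquad R_0=0\,,\quad D_0=1\,,
\ee
and so, by Eq.~(\ref{rho}),
\be\label{Dratio}
0\le D_k=\frac{\alpha_ku}{\rho_{k-1}\rho_k}\,D_{k-1}
\le\frac{2k}{2k+1}\,uD_{k-1}\le uD_{k-1}\,.
\ee
In particular $R_k\ge1$, so the force is restoring for $|\theta|<2K$.

Next we count the poles in a cell of the lattice generated by $4K$ and
$2K+2iK'$. The function $\sd$ has simple poles at the two zeros of $\dn$. The
function $u$ has double poles at these two points and no others, so it takes
each value four times. The degrees of $P_k$ and $Q_k$ are exactly
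$\lfloor(k-1)/2\rfloor$ and $\lfloor k/2\rfloor$, since the recurrence has
positive coefficients in the variable $-u$. The zeros of $Q_k$ thus give at
most $4\lfloor k/2\rfloor$ poles. For odd $k$, $R_k(\infty)$ is finite and
$\sd$ adds two poles. For even $k$, $R_k(\infty)=0$ and these two poles are
cancelled. In both cases there are at most $2k$ poles.

\subsection{Isochrony in Case $m=1/2$}

Let $m=1/2$, $0\le\theta<2K$ and $y=\sn/(1+\cn)$. Then
\be
\cn=\frac{1-y^2}{1+y^2}\,,\quad \sd=\frac{2y}{\sqrt{1+y^4}}\,,\quad
u=\frac{y^4}{1+y^4}\,,\quad\frac{dy}{d\theta}=\frac{\sqrt{1+y^4}}{2}\,.
\ee
Thus $u$ increases from $0$ to $1$. On integrating the last relation and using
Pfaff's transformation, we find
\be\label{key}
\theta=2y\;{}_2F_1(\tfrac12,\tfrac14;\tfrac54;-y^4)=\sd(\theta,\tfrac12)\,G(u)\,,
\qquad G(u)={}_2F_1(\tfrac12,1;\tfrac54;u)\,.
\ee
The $R_k$ are precisely the convergents of Gauss's continued fraction for $G$
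(Appendix C). Therefore $G=\sum_{j\ge0}D_j$, and Eq.~(\ref{Dratio}) gives
\be\label{rem}
0\le G-R_k=\sum_{j\ge0}D_{k+j}\le u^kG\,.
\ee
For small $u$ the sum is $\alpha_1\cdots\alpha_ku^k[1+O(u)]$. Since
$u=\theta^4/16+O(\theta^6)$, we obtain
\be\label{contact}
F_k(\theta,\tfrac12)=\theta-\frac{\alpha_1\cdots\alpha_k}{16^k}\,\theta^{4k+1}
+O(\theta^{4k+3})\,.
\ee
By Eq.~(\ref{bound}) the degree is then exactly $2k$. Thus $F_k(\theta,1/2)$ is
extremal, and is isochronous up to the $(2k-1)$-th anharmonic approximation.

We also get a statement about large amplitudes. Eqs.~(\ref{key}) and
(\ref{rem}) say that $(1-u^k)\theta\le F_k\le\theta$. As $u$ is increasing,
Eq.~(\ref{T}) yields
\be\label{global}
2\pi\le T_k(A)\le\frac{2\pi}{\sqrt{1-u(A,\frac12)^k}}\,,\qquad0<A<2K\,.
\ee
The separatrix lies at $A=2K$ for all $k$, and at each smaller amplitude
$T_k(A)\to2\pi$ exponentially fast. For instance, $u\le1/2$ when $A\le K$.

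\head{Example I}

The second member of the hierarchy is
\be
\theta_{tt}=-\frac{5\sn(\theta,m)\dn(\theta,m)}
{5\dn^2(\theta,m)-2m(1-m)[1-\cn(\theta,m)]^2}\,.
\ee
At $m=1/2$ it reads $\theta_{tt}=-\theta+\theta^9/2400+\cdots$, so it is
isochronous in the second and the third anharmonic approximation. Its time
period is $2\pi(1+21A^8/204800+\cdots)$, compared with
$2\pi(1+A^4/128+\cdots)$ for the force (\ref{sd}).

\head{Example II}

The second anharmonic approximation can already be reached in degree three.
Take the Weierstrass function with $g_2=20/3$ and $g_3=8/3$, for which
\be
\wp'^2=4(\wp+1)(\wp^2-\wp-\tfrac23)\,,\qquad
\wp=\theta^{-2}+\tfrac13\theta^2+\tfrac{2}{21}\theta^4+\cdots.
\ee
Then
\be
f(\theta)=-\frac{\wp'(\theta)}{2[\wp^2(\theta)-1]}
=\theta-\frac{8}{21}\,\theta^7+\cdots
\ee
has two simple poles where $\wp=1$ and one at the half period where $\wp=-1$.
None is real, since $\wp\ge(1+\sqrt{11/3})/2>1$ on the real axis.

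\section{Classification of the Extremal Functions}

In this section we prove part (a) of the Theorem. For extremal $f$, the
differential $dh$ on the torus $\C/\Lambda$ has a single zero $O$ and $n$
double poles without residues. The metric $|dh|$ is flat, with a cone point of
angle $2\pi(2n+1)$ at $O$. A straight segment from $O$ to $O$ which does not
meet $O$ in between is called a {\em saddle connection}. Its {\em vector} is
the integral of $dh$ along it.

\subsection{Flat Tori Built from Two Triangles and $n$ Slit Planes}

Let $v_1+v_2+v_3=0$ with $\im(v_2/v_1)>0$, and let $\Delta$ be the triangle
with these sides. Gluing the parallel sides of $\Delta$ and $-\Delta$ gives the
torus $\C/(\Z v_1+\Z v_2)$. By the {\em slit plane} $\Pi(v)$ we mean the
Riemann sphere of a variable $w$, cut along the segment $[0,v]$. It is a disc
with two sides and with two corners of angle $2\pi$.

Take integers $n_1,n_2,n_3\ge0$ with sum $n$. Between the $j$-th sides of
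$\Delta$ and $-\Delta$ insert a chain of $n_j$ copies of $\Pi(v_j)$, gluing all
sides by translations. The result is a torus $Y(v_1,v_2,v_3;n_1,n_2,n_3)$ with
one vertex $O$, of angle $2\pi+4\pi n$. The differentials $dw$ on the pieces fit
together to a differential $\Omega$ with a zero of order $2n$ at $O$ and with
$n$ double poles without residues. The sides of $\Delta$ are loops $\gamma_j$
with $\int_{\gamma_j}\Omega=v_j$, and $\gamma_1,\gamma_2$ form a positively
oriented homology basis.

\subsection{Every Extremal Function Gives Such a Torus}

We claim that $(\C/\Lambda,dh)$ is one of the surfaces $(Y,\Omega)$. This is
close to the decomposition found in \cite{egmp}, but Eq.~(\ref{equiv}) allows a
short direct proof.

Cut the torus along saddle connections into Euclidean triangles and $n$ polar
domains, as in Appendix C. There is only one vertex. If a face $F$ has $s_F$
sides, Euler's formula gives
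\be\label{euler}
\sum_F(s_F-2)=2\,.
\ee
The side vectors of a face add up to zero, as there are no residues. They form
a closed plane polygon, whose signed area we call $S_F$.

Consider a polar domain $F$. Its angles satisfy $\beta_i\ge\pi$, and the
argument principle for a double pole gives $\sum_i(\beta_i-\pi)=2\pi$. Its
polygon therefore always turns to the right, by $2\pi$ in total. No single turn
exceeds $\pi$, for otherwise all the side vectors would lie in an open half
plane. The polygon is thus convex, possibly flat, and is run clockwise. Hence
\be\label{neg}
s_F\ge2\,,\qquad S_F\le0\qquad\mbox{for a polar domain.}
\ee
If $s_F=2$, then $h$ has one simple pole in $F$ and maps the boundary to a
segment run forth and back. By the argument principle it takes each value off
the segment exactly once, and $F$ is a slit plane.

Now lift any face to the $\theta$ plane. Its corners lie in $\Lambda$ and are
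fixed by $h$. So its polygon is obtained by replacing each of its curved sides
by the chord. This changes the signed area by one term for each side, and the
two terms belonging to the same edge of the torus cancel. Therefore
\be\label{pos}
\sum_FS_F={\rm area}(\C/\Lambda)>0\,.
\ee
By Eqs.~(\ref{neg}) and (\ref{pos}), some face is a Euclidean triangle
$\Delta$, say with sides $v_1,v_2,v_3$. By Eq.~(\ref{euler}) there is exactly
one other face $\Delta'$ with three sides, and all the remaining faces are slit
planes.

The chains of slit planes (possibly empty) pair off the six sides of $\Delta$
and $\Delta'$, and paired sides have opposite vectors. No chain can close up on
itself, because the surface is connected. No two sides of $\Delta$ are
parallel, so $\Delta'$ has the sides $-v_1,-v_2,-v_3$. They occur in this cyclic
order, since the other order would produce a sphere. Thus
$S_{\Delta'}=S_\Delta>0$. By Eq.~(\ref{neg}), $\Delta'$ is not a polar domain,
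so it is the Euclidean triangle $-\Delta$. This proves the claim.

The polar domains depend only on $f$. Hence so does the set of those vectors
$\pm v_j$ for which $n_j>0$, taken with the weights $n_j$. We call it the
{\em slit system} of $f$. Under Eq.~(\ref{scale}) it is multiplied by $\lambda$.

\subsection{Which of These Tori Give an Extremal Function}

Fix the weights, and use the scaling to put
$(v_1,v_2,v_3)=(1,\tau,-1-\tau)$ with $\im\tau>0$. Call the surface $Y_\tau$.
As a Riemann surface it is $\C/(\Z+\Z\sigma)$, with a coordinate $z$ such that
$O$ is $z=0$ and $\gamma_1,\gamma_2$ correspond to $1,\sigma$. This defines a
map $\tau\mapsto\sigma(\tau)$ of the upper half plane into itself. The function
$h(z)=\int_0^z\Omega$ is meromorphic and obeys
\be
h(z+1)=h(z)+1\,,\qquad h(z+\sigma)=h(z)+\tau\,.
\ee
If
\be\label{fix}
\sigma(\tau)=\tau\,,
\ee
then $f=z-h$ is elliptic with $n$ simple poles and $\nu=2n+1$, so it is
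extremal of degree $n$. Conversely, for an extremal $f$ the differentials
$d\theta$ and $dh$ have equal periods. By Sec.~4.2, $f$ then arises in this way
up to scaling. It remains to solve Eq.~(\ref{fix}).

\head{Case I: Only One Weight Is Nonzero}

There is no solution. We may assume $n_2=n_3=0$. The two triangles then form a
flat cylinder of circumference $1$ and height $\im\tau$. Each of its horizontal
circles is homologous to $\gamma_1$ and so has $|dz|$-length at least $1$. By
the Cauchy--Schwarz inequality the cylinder has $|dz|$-area at least $\im\tau$.
The slit planes have positive area too, and the total area is $\im\sigma$.
Hence $\im\sigma>\im\tau$.

\head{Case II: At Least Two Weights Are Nonzero}

There is exactly one solution. We first show that $\sigma$ is holomorphic. The
real linear map $w\mapsto{\rm Re}\,w+\tau\im w$, applied to each piece, is a
quasiconformal homeomorphism from $Y_i$ (the surface with $\tau=i$) to
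$Y_\tau$. Its Beltrami coefficient is
\be
\frac{i-\tau}{i+\tau}\;\frac{\overline\Omega}{\Omega}\,,
\ee
where $\Omega$ is the differential of $Y_i$. Its lift to the $z$ plane fixes
$0$ and $1$, and sends $\sigma(i)$ to $\sigma(\tau)$. By the Ahlfors--Bers
theorem (Appendix C), $\sigma(\tau)$ is holomorphic.

Put $J(\tau)=(1+|\tau|^2)/\im\tau$. For $R>2$ the set $\{J\le R\}$ is a closed
disc in the upper half plane. In Appendix A we prove that
\be\label{log}
J(\sigma(\tau))\le C\,[1+\ln J(\tau)]^2\,,
\ee
with $C$ depending only on $n$. For large $R$, therefore, $\sigma$ maps this
disc into its interior, and by Brouwer's theorem it has a fixed point. It also
follows that $\sigma$ is not the identity. By the Schwarz lemma it has no second
fixed point in the half plane.

\subsection{Counting the Extremal Functions}

Each triple of weights in Case II thus gives exactly one extremal function up
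to scaling. A cyclic relabelling of the sides does not change $Y$. If $n_3=0$,
the two triangles form a parallelogram, and cutting it along its other diagonal
shows that
\be\label{flip}
Y(v_1,v_2,v_3;n_1,n_2,0)=Y(v_2,-v_1,v_1-v_2;n_2,n_1,0)\,.
\ee
There are no other coincidences. Indeed, a slit system with two directions
determines the unordered pair of its weights. One with three directions
determines $(v_1,v_2,v_3)$ up to a common sign and a cyclic permutation.

The extremal functions of degree $n$ are therefore classified up to scaling by
their {\em type}, which is
\begin{itemize}
\item an unordered pair $\{n_1,n_2\}$ of positive integers with sum $n$, or
\item a triple $(n_1,n_2,n_3)$ of positive integers with sum $n$, up to cyclic
permutation.
\end{itemize}
There are $\lfloor n/2\rfloor$ pairs. The $(n-1)(n-2)/2$ ordered triples fall
into classes of three, except for $(n/3,n/3,n/3)$ when $3$ divides $n$. This
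gives Eq.~(\ref{count}) and proves part (a).

Note also that the slit system determines $f$ itself. It fixes $(Y,\Omega)$,
and $d\theta$ is the holomorphic differential with the same periods as $\Omega$.

\section{The Extremal Elliptic Pendulums}

\subsection{Extremal Functions Which Are Real}

If $f$ is extremal, so is $\overline{f(\bar\theta)}$, and its slit system is
the complex conjugate one. Hence $f$ is real on the real axis exactly when its
slit system is invariant under conjugation. The only lines through $0$ which
conjugation preserves are the two axes. This leaves three possibilities.

\medskip
\noindent{\bf Case I:} A real slit of weight $p\ge1$ and an imaginary slit of
weight $q\ge1$, with $p+q=n$. The lattice is rectangular.

\smallskip
\noindent{\bf Case II:} Slits $\omega$ and $\bar\omega$, each of weight
$q\ge1$, and the real slit $\omega+\bar\omega$ of weight $p\ge0$ (absent if
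$p=0$), with $p+2q=n$. The lattice is rhombic.

\smallskip
\noindent{\bf Case III:} Slits $\omega$ and $\bar\omega$, each of weight
$q\ge1$, and the imaginary slit $\omega-\bar\omega$ of weight $p\ge1$.
\medskip

We show that every pair $(p,q)$ in Cases I and II occurs. For the types
$\{q,q\}$ and $(q,q,q)$ we use the uniqueness of the fixed point. With
Eq.~(\ref{flip}) it gives $\tau=-1/\tau$ for the first type, so the slits are
the sides of a square. With cyclic relabelling it gives $\tau=-(1+\tau)/\tau$
for the second, so $\Delta$ is equilateral.

Now take the type $\{p,q\}$ or $(p,q,q)$ with $p\ne q$. Conjugation reverses
the cyclic order of the weights, which leaves these types unchanged. The
conjugate slit system is then a multiple of the original one, necessarily by a
factor of modulus one. So the system is invariant under some reflection. For
$\{p,q\}$ the reflection preserves both directions, which must be
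perpendicular. For $(p,q,q)$ it cannot preserve all three directions, so it
exchanges the two slits of weight $q$, and $\Delta$ is isosceles.

In each instance a rotation brings the system to the required form. Given the
case and the pair $(p,q)$, the system is unique up to a real factor.

\subsection{Absence of Real Poles}

Conjugation is an isometry of the flat torus. Its fixed curves are disjoint,
and the one through $O$ is the image of the real axis. If $f$ has no real pole,
this curve is a horizontal saddle connection, since $h'$ is real and nonzero on
$(0,L)$. Conversely, a saddle connection which is fixed pointwise must be this
curve, and then $f$ has no real pole. Recall that saddle connections do not
enter the polar domains.

In Case III there is no horizontal saddle connection. A horizontal ray from $O$
either enters a slit plane at once, or runs from the apex of a triangle to the
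midpoint of its vertical base and enters a slit plane there.

In Cases I and II both triangles have a horizontal side, so no horizontal ray
from a corner passes through their interior. The horizontal saddle connections
are thus the $p+1$ edges $e_0,\dots,e_p$ of the chain of horizontal slit
planes, numbered from below. Conjugation exchanges above and below and keeps the
horizontal direction, so it sends $e_j$ to $e_{p-j}$. One edge is fixed
pointwise if and only if $p$ is even.

The extremal elliptic pendulums are therefore those of Cases I and II with even
$p$. Case I gives $\lfloor(n-1)/2\rfloor$ of them. Case II gives $n/2$ for even
$n$ and none for odd $n$. This proves part (b). In particular, up to scaling,
$\sd(\theta,1/2)$ is the only extremal pendulum of degree two and Example II is
the only one of degree three.

\subsection{Shape of the Force and the Time Period}

For an extremal pendulum we have $h'>0$ on $(0,L)$ and
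$h(L-\theta)=L-h(\theta)$. We show that $h'$ is strictly increasing on
$(0,L/2)$.

Suppose first that $p\ge2$. The real axis is the edge $e_{p/2}$, which has a
slit plane on either side. Take the upper half of the one above it and the
lower half of the one below it. Together with the edge they provide an inverse
branch $g$ of $h$ on $\C\setminus((-\infty,0]\cup[L,\infty))$, which maps
$(0,L)$ onto itself. Since $h$ is real on the real axis, $g$ takes no real
value in the upper half plane. Since $g'>0$ on $(0,L)$, it maps the upper half
plane into itself. By Nevanlinna's representation (Appendix C),
\be
g'(w)=b+\int_{\R\setminus(0,L)}\frac{d\mu(x)}{(x-w)^2}\,,\qquad0<w<L\,,
\ee
with a positive measure $\mu$, which is nonzero because $g$ is not linear. So
$g'$ is strictly convex. It is also symmetric about $L/2$, and hence strictly
decreasing on $(0,L/2)$. Thus $h'=1/g'(h)$ is strictly increasing there.

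Suppose next that $p=0$. The slits are then $L(1\pm i)/2$. The slit system is
invariant under multiplication by $i$, so $h(i\theta)=ih(\theta)$. Both $E''/E$
and $\wp$ change sign under $\theta\to i\theta$, which gives $B=0$ in
Eq.~(\ref{lame}). The only zero of $\wp$ in a cell is the double zero at the
center $L/2$ of the square, so $\wp>0$ on the rest of $(0,L)$. Hence
$E=(h')^{-1/2}$ is strictly convex on $(0,L)$. Being symmetric about $L/2$, it
is strictly decreasing on $(0,L/2)$, as required.

Thus $f=\theta-h$ is strictly concave on $(0,L/2)$. It vanishes at both ends,
so it is positive in between and $f(\theta)/\theta$ is strictly decreasing. By
Eq.~(\ref{T}), $T(A)$ is strictly increasing. It diverges as $A\to L/2$,
because $L/2$ is an equilibrium. This proves part (c) and completes the proof
of the Theorem.

\section{Summary and Open Problems}

We have shown that isochrony in the $N$-th anharmonic approximation requires an
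elliptic force of degree at least $N+1$, and that this degree always suffices.
The optimal forces form a finite list in each degree, labelled by the ways of
splitting the degree into two or three parts. For odd $N$, Eq.~(\ref{Fk}) gives
an optimal force in closed form, inside a family which runs from the plane to
the hyperbolic pendulum, and Eq.~(\ref{global}) controls its time period at all
amplitudes. Some questions remain.

\begin{enumerate}
\item In odd degree $n\ge5$ we have proved that extremal pendulums exist, but
we have given no closed formula for them. Can their moduli be found explicitly?

\item By Sec.~5.2 the extremal pendulums of odd degree have rectangular
lattices, whereas $\sd$ has a rhombic one. Do they also lie in a natural family
joining $\sin\theta$ to $\sinh\theta$?

\item We have required a pendulum force to be odd. For an asymmetric force, the
contributions of different anharmonic terms to the time period can cancel. How
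many terms of the expansion of the period can vanish for an asymmetric elliptic
force of degree $n$?
\end{enumerate}

\section{Appendix A: Proof of the Estimate (\ref{log})}

Let $S=\im\sigma$ be the $|dz|$-area of $Y_\tau$, and let
$(z_1,z_2,z_3)=(1,\sigma,-1-\sigma)$ be the periods of $dz$ along the
$\gamma_j$. Let $\ell$ be the length of a shortest nonzero vector of
$\Z+\Z\tau$. The linear map $(x,y)\mapsto x+\tau y$ has determinant $\im\tau$
and norm at most $\sqrt{1+|\tau|^2}$. Hence
\be\label{A1}
\ell\ge\frac{\im\tau}{\sqrt{1+|\tau|^2}}\,,\qquad
1\le\frac{|v_j|}{\ell}\le\sqrt2\,J(\tau)\,.
\ee
For each $j$ with $n_j\ge1$ we construct a loop in the class of $\gamma_j$ which
is short in the metric $|dz|$.

The vector of a saddle connection is a nonzero period of $\Omega$, so its
length is at least $\ell$. Two rays from $O$ of length less than $\ell/2$
cannot end at the same point. Their vectors would differ by a period of modulus
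less than $\ell$, hence would be equal, and the rays would coincide. These rays
therefore fill an embedded cone of angle $2\pi(2n+1)$. Let $\Gamma(r)$ be the
$|dz|$-length of the circle of radius $r$ in this cone. The Cauchy--Schwarz
inequality gives
\be
\int_{\ell/4}^{\ell/2}\frac{\Gamma(r)^2}{2\pi(2n+1)\,r}\,dr\le S\,.
\ee
So we can choose $r$ between $\ell/4$ and $\ell/2$ with
$\Gamma(r)^2\le2\pi(2n+1)S/\ln2$.

A copy of $\Pi(v_j)$ contains the half plane $w=v_j\zeta$, $\im\zeta>0$, whose
$|dz|$-area is at most $S$. The mean value inequality for $|dz/d\zeta|^2$ on the
disc of radius $\im\zeta$ about $\zeta$ gives
\be
\left|\frac{dz}{d\zeta}\right|\le\frac{\sqrt{S/\pi}}{\im\zeta}\,.
\ee
Put $\epsilon=r/|v_j|$. The broken line
$i\epsilon\to i\to1+i\to1+i\epsilon$ in the $\zeta$ plane thus has $|dz|$-length
at most $\sqrt{S/\pi}\,[1+2\ln(1/\epsilon)]$. Both of its ends lie on the circle
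of radius $r$, and we close it by an arc of that circle. Since the cone is a
disc, the resulting loop is homologous to a side of the slit, that is, to
$\gamma_j$. With $1/\epsilon\le4|v_j|/\ell$ and Eq.~(\ref{A1}) we obtain
\be
\frac{|z_j|}{\sqrt S}\le\sqrt{\frac{2\pi(2n+1)}{\ln2}}
+\frac{1+2\ln[4\sqrt2\,J(\tau)]}{\sqrt\pi}\,.
\ee
This holds for at least two values of $j$. Since $z_1+z_2+z_3=0$, it holds for
the third with an extra factor $2$. As $J(\sigma)=(|z_1|^2+|z_2|^2)/S$,
Eq.~(\ref{log}) follows.

\section{Appendix B: Exact Time Period of the Khare--Saxena Pendulum}

In \cite{ks} the force (\ref{sd}) is treated in the harmonic and the first
anharmonic approximation. We show that, for $0<m<1$, its exact time period is a
strictly convex function of the energy.

Put $m=\sin^2\delta$ with $0<\delta<\pi/2$, and let $\kappa=\sqrt{m(1-m)}$ and
$\phi(\theta)=\kappa\int_0^\theta\sd(x,m)\,dx$. Differentiation shows that
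$\phi=\delta-\arcsin(\sqrt m\,\cn/\dn)$. So $\phi$ grows from $0$ to $2\delta$
on $[0,2K]$, and
\be
\left(\frac{d\phi}{d\theta}\right)^2=m\left(1-\frac{\cn^2}{\dn^2}\right)
=\sin^2\delta-\sin^2(\delta-\phi)=\sin\phi\,\sin(2\delta-\phi)\,.
\ee
Let $\eta=\phi(A)$, which is $\kappa$ times the energy. The substitution
$\phi=\eta x$ in the period integral gives
\be
T=\sqrt{8\kappa}\int_0^1\frac{W(\eta x)\,dx}{\sqrt{x(1-x)}}\,,\qquad
W(\phi)=\left[\frac{\phi}{\sin\phi\,\sin(2\delta-\phi)}\right]^{1/2}.
\ee
Now
\be
2(\ln W)''=\frac{1}{\sin^2\phi}-\frac{1}{\phi^2}
+\frac{1}{\sin^2(2\delta-\phi)}>0\,,
\ee
so $W''>0$ and $d^2T/d\eta^2>0$. At $\eta=0$ we have $T=2\pi$ and
$dT/d\eta=\pi(1-2m)/(4\kappa)$, while $T\to\infty$ as $\eta\to2\delta$.

Hence $T$ is strictly increasing for $m\le1/2$. For $1/2<m<1$ it has exactly
one critical amplitude in $(0,2K)$, and this is a nondegenerate minimum with
$T<2\pi$.

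\section{Appendix C: Known Results Used in the Paper}

The elementary properties of the Jacobi and the Weierstrass functions can be
found in \cite{ww}. In addition we use the following.

\head{Gauss's Continued Fraction \cite{wall}}

For $0<a<c$, $c>1$ and $0\le u<1$, the function ${}_2F_1(a,1;c;u)$ is the limit
of the fractions $R_k(u)$ of Eq.~(\ref{Fk}) formed with
\be
\alpha_{2j+1}=\frac{(a+j)(c+j-1)}{(c+2j-1)(c+2j)}\,,\qquad
\alpha_{2j}=\frac{j(c-a+j-1)}{(c+2j-2)(c+2j-1)}\,.
\ee
For $a=1/2$ and $c=5/4$ these are the numbers in Eq.~(\ref{u}).

\head{The Core of a Flat Surface (\cite{hkk}; \cite{tah}, Sec.~4)}

Consider a meromorphic differential on a compact Riemann surface, with at least
one zero and one pole. Its core is the convex hull of its zeros in the flat
metric. The boundary of the core is a finite union of saddle connections, and
its interior can be cut by saddle connections into Euclidean triangles. The
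complement of the core consists of open discs, the polar domains, each of which
contains exactly one pole. Since the core is convex, it contains every saddle
connection, and every corner of a polar domain has angle at least $\pi$.

\head{The Ahlfors--Bers Theorem \cite{ab}}

Let $\mu_0$ be a measurable function on $\C$ with $|\mu_0|\le1$. For $|s|<1$
there is a unique quasiconformal homeomorphism of $\C$ which fixes $0$ and $1$
and has the Beltrami coefficient $s\mu_0$. Its value at any given point is
holomorphic in $s$.

\head{Nevanlinna's Representation \cite{don}}

Let $g$ be a holomorphic map of the upper half plane into itself, which extends
analytically across a real interval $I$ and is real on $I$. Then
$g'(w)=b+\int_{\R\setminus I}(x-w)^{-2}d\mu(x)$ for $w\in I$, where $b\ge0$ and
$\mu$ is a positive measure.

\end{document}
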